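\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{examplei}{Example}

\renewcommand{\AA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Cf}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\kb}{\bar{\Bbbk}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
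\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sub}{\mathsf{Sub}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\GP}{\mathsf{GP}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\numberwithin{equation}{section}

\begin{document}

\title[Adding coefficients and categorifying Schubert varieties]{Adding coefficients to Frobenius categories and categorifying flag and Schubert varieties of all symmetrizable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demonet and Iyama categorified, with all their coefficients, the cluster algebras of simply laced partial flag varieties by Cohen--Macaulay modules over orders. We extend their theorem to types $B$, $C$, $F$ and $G$. More generally, the cluster algebra in the Cox ring of any Schubert variety of any symmetrizable Kac--Moody group is categorified, with all its coefficients, by the Gorenstein projective modules over a finite dimensional algebra. In symmetric type the same holds for an arbitrary system of additional coefficients.
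\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The multi-homogeneous coordinate ring $\Cf[\FF]$ of a partial flag variety $\FF$ of type $A$, $D$ or $E$ contains a cluster algebra $\tilde\AA$, constructed by Geiss--Leclerc--Schr\"oer \cite{GLS08}. It is obtained by homogenizing a cluster algebra on the open cell, which is modelled by a category $\Sub Q_J$ of modules over the preprojective algebra. Homogenizing creates one coefficient for each boundary divisor of the cell, and $\Sub Q_J$ does not see these coefficients. Jensen--King--Su \cite{JKS} recovered them for Grassmannians. Demonet--Iyama \cite[Theorems 6.10 and 6.12]{DI} did so for all simply laced $\FF$, by means of an order $A$, an idempotent $e\in A$ and the category
\[\CM_eA=\{X\in\CM A\mid eX\text{ is projective over }eAe\}.\]

Such cluster algebras exist much more generally: for non-simply laced flag varieties \cite{De,Ka} and, by Francone's minimal monomial lifting \cite{Fr}, in Cox rings of other compactifications of Schubert cells. The aim of this paper is to categorify them in the same sense, which we now make precise.

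Let $\EE$ be a Frobenius stably $2$-Calabi--Yau category over a field $\kk$, and $\RR$ a commutative ring. A \emph{cluster character} $\psi:\EE\to\RR$ is a function on isomorphism classes such that $\psi_{X\oplus Y}=\psi_X\psi_Y$ and, whenever $\dim_\kk\Ext^1(X,Y)=1$,
\begin{equation}\label{mult}
\psi_X\psi_Y=\psi_U+\psi_{U'},
\end{equation}
where $U,U'$ are the middle terms of the non-split extensions in the two directions. We say that $\EE$ \emph{categorifies} a cluster algebra $\tilde\AA\subset\RR$ if there are an initial cluster tilting object and a cluster character $\psi:\EE\to\RR$ such that:
\begin{enumerate}[\rm (a)]
\item $\psi$ is a bijection from the isomorphism classes of reachable indecomposable rigid objects to the cluster variables and coefficients of $\tilde\AA$;
\item $\psi$ induces a bijection, commuting with mutation, from the isomorphism classes of reachable basic cluster tilting objects to the clusters of $\tilde\AA$;
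\item each exchange relation is the relation \eqref{mult} for the two corresponding exchange sequences.
\end{enumerate}
Over an algebraically closed field this forces skew-symmetric exchange matrices. We therefore take $\kk=\Cf$ when the Cartan matrix is symmetric, and $\kk=\Cf(\!(q)\!)$ otherwise.

\begin{theoremi}[Theorem \ref{appl} (a)]\label{A}
Let $\FF$ be a partial flag variety of any type $A,B,C,D,E,F,G$. There are a $\kk[\![t]\!]$-order $A$ and an idempotent $e\in A$ such that $\CM_eA$ is Frobenius, stably $2$-Calabi--Yau, and categorifies $\tilde\AA\subset\Cf[\FF]$.
\end{theoremi}

\begin{examplei}
For the three-dimensional quadric, of type $B_2$, the reachable indecomposable rigid objects are three projective-injective objects $P,T_2,T_3$ and an exchange pair $T_1,T_1^*$. The exchange sequences are
\[0\to T_1\to T_2^{\oplus2}\to T_1^*\to0,\qquad 0\to T_1^*\to T_3\oplus P\to T_1\to0 .\]
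They give the equation $x_1x_1^*=x_2^2+x_3z$ of the quadric. Here $\Ext^1(T_1,T_1^*)$ has dimension two over $\kk$.
\end{examplei}

For a flag variety, $\Cf[\FF]$ is the Cox ring. Our second result treats the Cox rings of all Schubert varieties. We write $\GP A$ for the category of Gorenstein projective modules over an Iwanaga--Gorenstein algebra $A$.

\begin{theoremi}[Theorem \ref{appl} (b)]\label{B}
Let $G$ be a symmetrizable Kac--Moody group, and let $X$ be a Schubert variety in a partial flag variety of $G$, or the Bott--Samelson variety of a reduced word. There is a finite dimensional Iwanaga--Gorenstein $\kk$-algebra $A$ such that $\GP A$ is stably $2$-Calabi--Yau and categorifies the cluster algebra $\tilde\AA\subset\operatorname{Cox}(X)$.
\end{theoremi}

The new coefficients need not come from geometry.

\begin{theoremi}[Theorem \ref{appl} (c)]\label{C}
Let $B$ be the extended exchange matrix of a Schubert cell of symmetric Kac--Moody type. Add to $B$ any finite set of integer rows, as coefficients. The resulting cluster algebra is categorified by $\GP A$ for a finite dimensional Iwanaga--Gorenstein $\Cf$-algebra $A$.
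\end{theoremi}

Two restrictions remain. In non-symmetric type we obtain Theorem \ref{C} only for rows divisible by the symmetrizer. Also, as in \cite{DI}, the bijections concern reachable objects: we do not prove the conjecture that every rigid object is reachable.

Let us compare with earlier work. Demonet \cite{De} modelled the open cells of non-simply laced flag varieties, and certain Kac--Moody cells, by categories with a group action. There, cluster variables correspond to orbits of objects, and the homogenizing coefficients have no objects. Jensen--Su \cite{JS} categorified flag varieties of type $A$ using Auslander algebras, and Riordan \cite{Ri} lifted Leclerc's categories to Cohen--Macaulay modules in the Grassmannian setting. Wu's Higgs categories \cite{Wu} allow general coefficients in the skew-symmetric case, but they are extriangulated and need not be exact.

The proofs have three ingredients. We adjoin projective-injective objects by a variant of the gluing construction of MacPherson--Vilonen \cite{MV}. We show, using reddening sequences, that the matrix of any word can be folded along all mutation sequences; for the cases treated in \cite{De}, Demonet proved this by homological methods. Finally, we obtain a cluster character over $\Cf(\!(q)\!)$ by replacing Euler characteristics with traces of monodromy. This follows the spirit of Lusztig's treatment of diagram automorphisms \cite{Lu} and of Rupel's characters for valued quivers \cite{Ru}. The order in Theorem \ref{A} is then provided by the general theory of \cite{DI}.

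Section \ref{s:main} contains the precise statements. The three ingredients occupy Sections \ref{s:exact}, \ref{s:fold} and \ref{s:pre}, and they are combined in Section \ref{s:cox}.

\section{Main results}\label{s:main}

\subsection{Cluster algebras of Schubert varieties}\label{ss:geom}

Let $G$ be the simply connected complex Kac--Moody group of a symmetrizable generalized Cartan matrix $C=(c_{ij})_{i,j\in I}$, where $c_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. By \cite[14.1.2]{Lu}, there are a symmetric generalized Cartan matrix $\hat C=(\hat c_{ab})_{a,b\in\hat I}$ and an automorphism $\sigma$ of $\hat C$ whose set of orbits is $I$, such that $\hat c_{ab}=0$ for distinct $a,b$ in the same orbit and
\[c_{ij}=\sum_{b\in j}\hat c_{ab}\qquad(a\in i).\]
We fix such a pair, with $\sigma=1$ if $C$ is symmetric and with $\hat C$ of finite type if $C$ is.

Fix a reduced expression $w=s_{i_1}\cdots s_{i_r}$ in the Weyl group. Put $w_l=s_{i_1}\cdots s_{i_l}$ and $\beta_l=w_{l-1}\alpha_{i_l}$, and let $d_l$ be the cardinality of the orbit $i_l$. Denote by $l^+$ and $l^-$ the next and the previous occurrence of the letter $i_l$, with $l^+=\infty$ and $l^-=0$ if there is none. The index $l$ is \emph{frozen} if $l^+=\infty$, and \emph{mutable} otherwise. For $1\le l\le r$ and $k$ mutable, put
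\begin{equation}\label{matrix}
b_{lk}=\begin{cases}\pm1& l=k^\pm,\\ c_{i_li_k}& k<l<k^+<l^+,\\ -c_{i_li_k}& l<k<l^+<k^+,\\ 0&\text{otherwise,}\end{cases}\qquad B=(b_{lk}).
\end{equation}

Let $Z$ be the Bott--Samelson variety of the word; see \cite{Ku}. Its points are classes $[g_1,\dots,g_r]$ with $g_p$ in the minimal parabolic subgroup of type $i_p$. Let $Z_p$ be the divisor where $g_p$ lies in the Borel subgroup. The complement $Z^\circ$ of these divisors is isomorphic to the Schubert cell of $w$. For $\varpi=\varpi_{i_l}$, define $x_l\in\Cf[Z^\circ]$ by
\[x_l=\frac{\text{coefficient of $v_\varpi$ in }g_1\cdots g_lv_\varpi}{\text{coefficient of $v_{w_l\varpi}$ in }g_1\cdots g_lv_\varpi},\]
where the $v_\mu$ are the standard extremal weight vectors. On the unipotent group $N(w)\cong Z^\circ$, this is the generalized minor $\Delta_{\varpi,w_l\varpi}$. Coefficients are never inverted in this paper. We use the following known result.

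\begin{theorem}[\cite{GLS11,GY,GLS13}]\label{cell}
The cluster algebra $\AA$ with initial seed $((x_l),B)$ and its upper cluster algebra are both equal to $\Cf[Z^\circ]$.
\end{theorem}

For $S\subset\{1,\dots,r\}$ and indeterminates $z_p$ $(p\in S)$, put
\[\RR_S=\bigoplus_{m\in\Z^S}\{f\in\Cf[Z^\circ]\mid\ord_{Z_p}f\ge-m_p\text{ for all }p\in S\}\,z^m .\]
If $S=\{1,\dots,r\}$, this is $\operatorname{Cox}(Z)$. Now let $X$ be a Schubert variety in a partial flag variety, with minimal coset representative $w$. Then $X$ is normal and $Z\to X$ is birational \cite{Ku}. Its class group is freely generated by the images of the non-contracted $Z_p$. So $\operatorname{Cox}(X)=\RR_S$, where $S$ indexes these divisors.

Put $\nu_{pl}=\langle\alpha_{i_p}^\vee,s_{i_{p+1}}\cdots s_{i_l}\varpi_{i_l}\rangle$ for $p\le l$, and $\nu_{pl}=0$ for $p>l$. This is the order of the pole of $x_l$ along $Z_p$ (Lemma \ref{pole}). We denote by $\tilde\AA_S$ the minimal monomial lifting of $\AA$ in the sense of \cite{Fr}. Its initial cluster consists of the $x_l\prod_{p\in S}z_p^{\nu_{pl}}$ and the new coefficients $z_p$. Its matrix is $B$ together with the rows $(-\sum_l\nu_{pl}b_{lk})_k$ for $p\in S$. This is the algebra $\tilde\AA$ of the introduction; see Remark \ref{compare}.

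\subsection{Adding coefficients}

Let $\Lambda$ be a finite dimensional $\kk$-algebra, and let $\CC\subset\md\Lambda$ be closed under extensions and direct summands. A \emph{test object} is an object $N\in\CC$ with a $\kk$-linear action of a finite field extension $D$ of $\kk$. It defines a function $\nu_N=\dim_D\Hom(N,-)$.

\begin{definition}\label{ext}
Let $(N_p)_{p\in S}$ be a finite family of test objects. An \emph{extension of $\CC$ along $(N_p)$} is a Krull--Schmidt exact category $\EE$, with pairwise non-isomorphic indecomposable projective-injective objects $P_p$ $(p\in S)$ and an exact functor $F:\EE\to\CC$, such that:
\begin{enumerate}[\rm (E1)]
\item $F$ induces an equivalence $\EE/[\bigoplus_pP_p]\to\CC$, and isomorphisms on $\Ext^1$;
\item each function $\lambda_p(X)=\nu_{N_p}(FX)+[X:P_p]$ is additive on short exact sequences.
\end{enumerate}
\end{definition}

In Section \ref{s:pre} we attach to $w$ a finite dimensional $\kk$-algebra $\Pi_w$ and the category $\CC_w=\Sub\Pi_w$ of submodules of finitely generated projective modules. It has an initial cluster tilting object $\bigoplus_lT_l$. We call a test object $N\in\CC_w$ \emph{balanced} if, for every mutation of a reachable cluster tilting object, $\Hom(N,-)$ is exact on at least one of the two exchange sequences.

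\begin{theorem}\label{main}
Let $(N_p)_{p\in S}$ be balanced test objects of $\CC_w$.
\begin{enumerate}[\rm (a)]
\item Every extension of $\CC_w$ along $(N_p)$ is Frobenius and stably $2$-Calabi--Yau. It categorifies the cluster algebra whose matrix is $B$ together with the rows $(-\sum_l\nu_{N_p}(T_l)b_{lk})_k$.
\item Some extension of $\CC_w$ along $(N_p)$ has the form $\GP A$, with $A$ a finite dimensional Iwanaga--Gorenstein algebra.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{appl}
\begin{enumerate}[\rm (a)]
\item If $C$ is of finite type and $X$ is a whole partial flag variety, then $\tilde\AA_S\subset\operatorname{Cox}(X)$ is categorified by $\CM_eA$ for a $\kk[\![t]\!]$-order $A$ and an idempotent $e$.
\item For all $C$, $w$ and $S$, we have $\tilde\AA_S\subset\RR_S$, with equality after inverting the $z_p$. Moreover $\tilde\AA_S\subset\RR_S$ is categorified by $\GP A$ for a finite dimensional Iwanaga--Gorenstein algebra $A$.
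\item Add to $B$ finitely many rows whose $k$-th entries lie in $d_k\Z$. The resulting cluster algebra is categorified by $\GP A$ for a finite dimensional Iwanaga--Gorenstein algebra $A$.
\end{enumerate}
\end{theorem}

\subsection{Notations}

Modules are left modules, and morphisms are composed from right to left. We write $[X:Y]$ for the multiplicity of an indecomposable $Y$ as a direct summand of $X$. We put $\hom=\dim_\kk\Hom$ and $[n]_+=\max(n,0)$. We fix an algebraic closure $\kb$, which is abstractly isomorphic to $\Cf$, and put $\bar X=X\otimes_\kk\kb$. The Galois group of $\kb/\kk$ is procyclic, and we fix a topological generator $\gamma$.

\section{Results on exact categories}\label{s:exact}

We keep the setting of Definition \ref{ext}.

\begin{lemma}\label{formal}
Let $\EE$ be an extension of $\CC$.
\begin{enumerate}[\rm (a)]
\item Each $X\in\CC$ has a lift $\tilde X\in\EE$ without summands $P_p$, unique up to isomorphism. Each short exact sequence $0\to X\to U\to Y\to0$ lifts to
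\[0\to\tilde X\to\tilde U\oplus\bigoplus_pP_p^{\,\nu_{N_p}(X)+\nu_{N_p}(Y)-\nu_{N_p}(U)}\to\tilde Y\to0 .\]
\item If $\CC$ is Frobenius and stably $2$-Calabi--Yau, so is $\EE$. In this case $T\mapsto\tilde T\oplus\bigoplus_pP_p$ is a bijection between isomorphism classes of basic cluster tilting objects, compatible with mutation.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (E1), and (E2) gives the exponents. By (E1), an object of $\EE$ is projective, injective or rigid if and only if its image is. Lifting projective covers and injective hulls shows that $\EE$ is Frobenius. The other assertions involve only the bifunctor $\Ext^1$.
\end{proof}

\begin{proposition}\label{glue}
There is a $\Hom$-finite extension $\EE$ of $\CC$ along any finite family of test objects. Suppose that $\CC$ is Frobenius, stably $2$-Calabi--Yau, and has a cluster tilting object $T$ with $\End(T)$ of finite global dimension. Then $\EE\simeq\GP A$ for a finite dimensional Iwanaga--Gorenstein algebra $A$.
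\end{proposition}

\begin{proof}
We write the proof for one test object $(N,D)$. For a family, one takes a triple $(H,a,b)$ for each member.

Choose a projective presentation $Q_1\to Q_0\to N\to0$ over $\Lambda\otimes_\kk D$. The functors $K^i=\Hom_\Lambda(Q_i,-)$ are exact, with values in $D$-vector spaces, and we have a morphism $\theta:K^0\to K^1$ with kernel $\Hom(N,-)$. Consider modules $X$ equipped with a factorization
\[K^0X\xrightarrow{\ a\ }H\xrightarrow{\ b\ }K^1X\]
of $\theta_X$ through a finite dimensional $D$-vector space. They form an abelian category, because the $K^i$ are exact. Let $\EE$ be the full subcategory defined by the conditions
\[X\in\CC,\qquad a\text{ is injective},\qquad b\text{ is surjective}.\]
It is closed under extensions and summands. Put $F(X,H)=X$ and $P=(0,D)$. Then
\[\Hom(P,(X,H))=\Ker b,\qquad\Hom((X,H),P)=\Hom_D(\Coker a,D).\]
Both functors are exact on $\EE$ by the snake lemma, so $P$ is projective-injective.

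Since $\End(P)=D$, the multiplicity of $P$ in $(X,H)$ is the rank of the composition pairing, that is, the rank of $\Ker b\to\Coker a$. The kernel of this map is $\Ker\theta_X$. Hence $\lambda(X,H)=\dim_D\Ker b$, which proves (E2).

The functor $F$ is dense: take $H=K^0X\oplus K^1X$, with $a$ the graph of $\theta_X$ and $b$ the second projection. It is full, because a commutative square of vector spaces from an injection to a surjection has a diagonal. The morphisms $(X,H)\to(X',H')$ killed by $F$ form the space
\begin{equation}\label{ideal}
\Hom_D(\Coker a,\Ker b')=\Hom(P,(X',H'))\otimes_D\Hom((X,H),P).
\end{equation}
Therefore $\EE/[P]\simeq\CC$.

Next let $0\to X'\to X\to X''\to0$ be exact in $\CC$, and let $(X',H')$ and $(X'',H'')$ be objects of $\EE$. Split $K^iX=K^iX'\oplus K^iX''$, and let $\eta:K^0X''\to K^1X'$ be the off-diagonal component of $\theta_X$. Since $b'$ is surjective, $\eta=b'u$ for some $u$. Then
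\[H=H'\oplus H'',\qquad a=\begin{pmatrix}a'&u\\0&a''\end{pmatrix},\qquad b=\begin{pmatrix}b'&0\\0&b''\end{pmatrix}\]
lift the sequence. So $F$ is surjective on $\Ext^1$. If $\pi$ is an admissible epimorphism of $\EE$ and $F\pi$ splits, there is $s$ such that $1-\pi s$ factors through $\add P$. Then $1-\pi s$ factors through $\pi$, so $\pi$ splits. This proves (E1).

Finally, let $\Gamma=\End(\tilde T\oplus P)$ and let $f\in\Gamma$ be the idempotent of $P$. The algebra $f\Gamma f$ is semisimple, and $\Gamma f\Gamma=\Gamma f\otimes_{f\Gamma f}f\Gamma$ by \eqref{ideal}. Thus $\Gamma f\Gamma$ is a heredity ideal with quotient $\End(T)$, and $\Gamma$ has finite global dimension \cite{DR}. We conclude by \cite[Theorem 2.7]{KIWY}. It states that if an idempotent complete Frobenius category has a projective generator $Q$ and an object $M$ with $\End(Q\oplus M)$ noetherian of finite global dimension, then $A=\End(Q)^{\rm op}$ is Iwanaga--Gorenstein and $\Hom(Q,-)$ is an equivalence onto $\GP A$.
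\end{proof}

\section{Folding along all mutation sequences}\label{s:fold}

Let $\hat B$ be an extended skew-symmetric matrix invariant under a permutation $\sigma$ of its indices. The orbits divide it into blocks. We call $\hat B$ \emph{admissible at} a mutable orbit $k$ if the block $(k,k)$ is zero and no block $(l,k)$ has entries of opposite signs. We call it \emph{admissible} if this holds for all $k$. If $\hat B$ is admissible at $k$, the mutations at the elements of $k$ commute. Their product is the \emph{orbit mutation} $\mu_k$, and $\mu_k\hat B$ is again invariant and admissible at $k$. The mutation formula shows that both foldings
\[B^\sharp_{ij}=\sum_{b\in j}\hat b_{ab}\quad(a\in i),\qquad B^\flat_{ij}=\sum_{a\in i}\hat b_{ab}\quad(b\in j)\]
then undergo the ordinary mutation at $k$.

Recall that a \emph{reddening sequence} is a mutation sequence whose final $c$-matrix is minus a permutation matrix. The final $g$-vectors are then the negatives $-\mathbf e_j$ of the standard basis vectors.

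\begin{lemma}\label{quadratic}
Let $(b_{ij})$ be a skew-symmetrizable matrix with a reddening sequence. The $F$-polynomial of the final cluster variable with $g$-vector $-\mathbf e_j$ is
\[F_j=1+y_j+\sum_i[-b_{ij}]_+\,y_iy_j+(\text{terms of degree at least }3).\]
\end{lemma}

\begin{proof}
By \cite[Theorems 4.9 and 5.6]{GHKK}, this variable is the image of the monomial with exponent $-\mathbf e_j$ under the path-ordered product from the negative to the positive chamber of the scattering diagram. Set $y_m=0$ for $m\ne i,j$. By uniqueness of consistent scattering diagrams, we obtain the diagram of the submatrix on $\{i,j\}$; compare \cite{Mu}. So we may assume that the rank is two. Then two mutations give $F_j=1+y_j(1+y_i)^{[-b_{ij}]_+}$.
\end{proof}

\begin{lemma}\label{redfold}
Let $\hat B$ be an admissible square matrix with a reddening sequence of orbit mutations through admissible matrices. Then every sequence of orbit mutations of $\hat B$ is defined and passes only through admissible matrices.
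\end{lemma}

\begin{proof}
Let $\hat B'$ be obtained from $\hat B$ by a sequence $\mathbf k$ of orbit mutations, each applied to an admissible matrix. It suffices to show that $\hat B'$ is admissible.

Let $\rho$ be the reddening sequence. Its permutation $\pi$ commutes with $\sigma$ and identifies $\hat B$ with the final matrix. By \cite{Mu}, the reverse of $\mathbf k$, followed by $\rho$ and then by $\pi(\mathbf k)$, is a reddening sequence for $\hat B'$. In each of its steps, the matrix is admissible at the mutated orbit.

Put principal coefficients at $\hat B'$. By sign coherence of $c$-vectors \cite{DWZ} and by symmetry, the extended matrices are also admissible at the mutated orbits. Hence the folded sequence is reddening for $B'^\flat$. Moreover, the specialization $y_a\mapsto y_i$ $(a\in i)$ turns the recursion for $F$-polynomials into the recursion for $B'^\flat$. Applying Lemma \ref{quadratic} to both matrices, we obtain
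\[\sum_{a\in i}[-\hat b'_{ab}]_+=\Big[-\sum_{a\in i}\hat b'_{ab}\Big]_+\qquad(b\in j).\]
So the block $(i,j)$ has no entries of opposite signs. For $i=j$ the block is skew-symmetric, and hence zero.
\end{proof}

Replace each letter of $(i_1,\dots,i_r)$ by the elements of that orbit, in any order. We get a reduced word of an element $\hat w$ in the Weyl group of $\hat C$. Its positions are the pairs $(l,a)$ with $a\in i_l$. From now on, $\hat B$ denotes its matrix \eqref{matrix}. It is admissible, and $B^\sharp=B$.

\begin{proposition}\label{fold}
Every matrix obtained from $\hat B$ by orbit mutations is admissible.
\end{proposition}

\begin{proof}
Append every letter of $I$ once to the word. Then $\hat B$ becomes a submatrix of the principal part of the matrix of the longer word. So it suffices to check the hypothesis of Lemma \ref{redfold} for the principal part, for a word which need not be reduced.

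We recall some facts from \cite[\S\S3 and 4.1]{SW}. A word in $\hat I$ whose letters carry signs has a quiver. Its vertices are the gaps between consecutive occurrences of a letter, and it is the quiver of \eqref{matrix} when all signs are positive. The entry between a gap of $a$ and a gap of $b$ is $\varepsilon\hat c_{ab}$ if $a\neq b$, and $\varepsilon$ if $a=b$. Here $\varepsilon\in\{0,\pm1\}$ depends only on the relative positions and the signs of the endpoints. Changing the sign of the first letter does not change the quiver. Swapping adjacent letters of opposite signs is a mutation if the letters are equal, and does not change the quiver otherwise. One obtains a reddening sequence by repeating the following step until all letters are negative: make the first letter negative and move it past all the positive ones.

At no stage are there arrows between gaps of distinct letters in one orbit, so the mutations at such gaps commute. We may therefore interleave the steps belonging to one orbit, and move its letters as a block. This is a sequence of orbit mutations. Each intermediate signed word is unfolded from a signed word in $I$, so its quiver is admissible by the description of the entries.
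\end{proof}

\section{Preprojective algebras over $\kk$}\label{s:pre}

\subsection{Galois descent}

Choose a $\sigma$-invariant orientation of the graph of $\hat C$, and let $\hat\Pi$ be its preprojective algebra over $\kb$. For a reduced word $(a_1,\dots,a_n)$ of an element $u$, put $\hat\Pi_u=\hat\Pi/I_{a_1}\cdots I_{a_n}$, where $I_a=\hat\Pi(1-e_a)\hat\Pi$. For the word of $\hat w$, with partial products $\hat w_m$ and roots $\hat\beta_m$, put
\[\hat T_m=\hat\Pi_{\hat w_m}e_{a_m},\qquad\hat L_m=\Ker(\hat T_m\to\hat T_{m^-}),\qquad \hat T_0=0.\]
We need the following results of \cite{BIRS,GLS11,AIRT}; the conventions of \cite{GLS11} are dual to ours.
\begin{enumerate}[\rm (P1)]
\item $\hat\Pi_{\hat w}$ is finite dimensional and Iwanaga--Gorenstein of dimension at most one. The Frobenius category $\Sub\hat\Pi_{\hat w}$ is closed under extensions of $\hat\Pi$-modules and is stably $2$-Calabi--Yau.
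\item $\bigoplus_m\hat T_m$ is cluster tilting, with exchange matrix $\hat B$, and its projective summands are the frozen ones. The endomorphism algebra of any reachable cluster tilting object has global dimension at most three, and no loops or $2$-cycles at mutable vertices. Mutation induces matrix mutation, and $\Ext^1$ is one-dimensional on exchange pairs.
\item $\hat T_m$ has dimension vector $\hat\varpi_{a_m}-\hat w_m\hat\varpi_{a_m}$. The module $\hat L_m$ is a rigid brick of dimension vector $\hat\beta_m$. It belongs to $\Sub\hat\Pi_{\hat w_n}$ if $m\le n$, and has no non-zero morphism to this category if $m>n$.
\end{enumerate}
We also use Crawley-Boevey's formula \cite{CB}, in which $(-,-)$ is the form with matrix $\hat C$:
\begin{equation}\label{CB}
\dim\Hom(X,Y)+\dim\Hom(Y,X)-\dim\Ext^1(X,Y)=(\underline{\dim}\,X,\underline{\dim}\,Y).
\end{equation}

Let $\gamma$ act on $\hat\Pi$ by its Galois action on scalars and by $\sigma$ on paths. The ideal defining $\hat\Pi_{\hat w}$ is stable. We define $\Pi_w$ as the ring of invariants of $\hat\Pi_{\hat w}$, so that $\bar\Pi_w=\hat\Pi_{\hat w}$. By (P1), $\CC_w=\Sub\Pi_w$ is Frobenius and consists of the modules $X$ with $\bar X\in\Sub\hat\Pi_{\hat w}$. The functorial pairing between $\Ext^1(\bar X,\bar Y)$ and $\Ext^1(\bar Y,\bar X)$ is a sum of traces over the arrows, with signs given by the orientation \cite{GLS07}. It is Galois equivariant and so descends to $\kk$. Thus $\CC_w$ is stably $2$-Calabi--Yau.

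Put $e_i=\sum_{a\in i}e_a$, $T_l=\Pi_{w_l}e_{i_l}$ and $L_l=\Ker(T_l\to T_{l^-})$. Then $\bar T_l=\bigoplus_{a\in i_l}\hat T_{(l,a)}$ and $\bar L_l=\bigoplus_{a\in i_l}\hat L_{(l,a)}$, and $\gamma$ permutes these summands transitively. An object whose base change is cluster tilting is itself cluster tilting, by the Noether--Deuring theorem. This applies to $\bigoplus_lT_l$.

\begin{lemma}\label{layer}
The module $L_p$ is rigid, and $\End(L_p)$ is a field of degree $d_p$ over $\kk$. The resulting test object satisfies $\nu_{L_p}(T_l)=\nu_{pl}$.
\end{lemma}

\begin{proof}
The order of the letters in an orbit is arbitrary, so (P3) shows that the bricks $\hat L_{(p,a)}$ are pairwise $\Hom$-orthogonal. Their dimension vectors are orthogonal, so they are $\Ext^1$-orthogonal by \eqref{CB}. This proves the first sentence. It follows that $\nu_{L_p}(T_l)=\sum_{b\in i_l}\dim\Hom(\hat L_{(p,a)},\hat T_{(l,b)})$ for any $a\in i_p$. This vanishes for $p>l$ by (P3).

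Let $p\le l$, let $u$ be the unfolding of $w_l$, and put $\hat\beta=\hat\beta_{(p,a)}$. The module $\hat T_{(l,b)}=\hat\Pi_ue_b$ is projective-injective in $\Sub\hat\Pi_u$, which contains $\hat L_{(p,a)}$. So \eqref{CB} gives
\[\dim\Hom(\hat L_{(p,a)},\hat T_{(l,b)})=(\hat\beta,\hat\varpi_b-u\hat\varpi_b)-(\hat\beta,\hat\varpi_b)=-(\hat\beta,u\hat\varpi_b).\]
Identify $\alpha_j$ with $\sum_{b\in j}\hat\alpha_b$ and $\varpi_j$ with $\sum_{b\in j}\hat\varpi_b$. Then $\alpha_i^\vee$ becomes $(\hat\alpha_a,-)$ for $a\in i$. Summing over $b$ gives $-\langle\beta_p^\vee,w_l\varpi_{i_l}\rangle=\nu_{pl}$.
\end{proof}

In the rest of this section, $T=\bigoplus_lT_l$ is any reachable basic cluster tilting object of $\CC_w$. For a mutable index $k$, we put $T^\circ=T/T_k$.

\begin{proposition}\label{mutation}
The algebra $\End(T)$ has finite global dimension. For each mutable $k$ there are non-split sequences
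\[\xi:\ 0\to T_k\to U\to T_k^*\to0,\qquad\xi':\ 0\to T_k^*\to U'\to T_k\to0,\]
whose maps are minimal $\add T^\circ$-approximations, and $\mu_kT=T^\circ\oplus T_k^*$ is cluster tilting. Moreover:
\begin{enumerate}[\rm (a)]
\item $\bar\xi$ and $\bar\xi'$ are direct sums of $d_k$ exchange sequences of $\bar T$, and every radical endomorphism of $T_k$ factors through $\add T^\circ$;
\item $\Ext^1(T_k,T_k^*)$ and the residue fields of $\End(T_k)$ and $\End(T_k^*)$ have dimension $d_k$;
\item $U$ and $U'$ have no common summand. The matrix $B_T$ with $k$-th column $([U':T_l]-[U:T_l])_l$ equals $B$ for the initial object, and $B_{\mu_kT}=\mu_kB_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show by induction that $\bar T$ is obtained from $\bigoplus_m\hat T_m$ by orbit mutations, and that $\gamma$ permutes the summands of each $\bar T_l$ transitively. Assume this for $T$. The matrix of $\bar T$ is admissible by Proposition \ref{fold}. Since there are no arrows inside the orbit $k$, the exchange sequences at its elements have middle terms in $\add\bar T^\circ$. Their direct sums thus consist of minimal $\add\bar T^\circ$-approximations.

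In characteristic zero, radicals commute with base change, and hence so do minimal approximations. So these sums descend to $\xi$ and $\xi'$, and $\overline{\mu_kT}$ is the orbit mutation of $\bar T$. This completes the induction. Now $B_T$ is the folding $\sharp$ of the matrix of $\bar T$, and all the assertions follow from (P2) and admissibility.
\end{proof}

Identify the split Grothendieck group of $\add T$ with $\Z^r$, and extend $\hom$ linearly. Applying $\Hom(T_l,-)$ and $\Hom(-,T_l)$ to $\xi$ and $\xi'$ gives
\begin{equation}\label{dual}
\hom(T_l,B_T\mathbf e_k)=-d_k\delta_{kl},\qquad\hom(B_T\mathbf e_k,T_l)=d_k\delta_{kl}.
\end{equation}
In particular $B_T$ is injective.

\subsection{The cluster character}

For a $\kk$-variety $V$, put
\[\chi(V)=\sum_i(-1)^i\operatorname{tr}\big(\gamma,H^i_c(V_{\kb},\Q_\ell)\big),\]
viewed in $\Cf$ through a fixed embedding. For $\kk=\Cf$ this is the Euler characteristic. Tate twists are trivial because $\kk$ contains all roots of unity. We have the following properties.
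\begin{enumerate}[\rm (i)]
\item $\chi$ is multiplicative. If $\gamma$ permutes the pieces of a finite stratification of $V_{\kb}$, then $\chi(V)$ is the sum of $\chi$ over the stable pieces.
\item If all geometric fibres of $V\to V'$ are affine spaces, then $\chi(V)=\chi(V')$.
\item Let $D/\kk$ be a finite field extension. If $V\to V'$ is the bundle of rank $j$ subbundles of a locally free $\mathcal O_{V'}\otimes_\kk D$-module of rank $n$, then $\chi(V)=\binom nj\chi(V')$.
\end{enumerate}
For (ii), stratify $V'$ so that the trace map identifies the direct image with compact support with a shifted Tate twist. In (iii), $V_{\kb}$ is a fibre product of $[D:\kk]$ Grassmann bundles, which $\gamma$ permutes cyclically. By the Leray--Hirsch theorem, its cohomology is a sum of copies of that of $V'_{\kb}$, indexed by tuples of Schubert classes. Only the $\binom nj$ constant tuples contribute to the trace.

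For $X\in\CC_w$, take a minimal right $\add T$-approximation. It gives a sequence $0\to X_1\to X_0\to X\to0$ with $X_i\in\add T$, and we put $\ind_TX=[X_0]-[X_1]$. For a vector $e$ indexed by the mutable indices, let $\Gr_e(X)$ be the $\kk$-variety of submodules of $\Ext^1(\bar T,\bar X)$ which have dimension $e_l$ at each summand of $\bar T_l$. Let $x=(x_l)$ be the cluster of $\AA$ obtained by the same mutations as $T$. Following \cite{Pa,FK}, put
\begin{equation}\label{char}
\varphi^T_X=\sum_e\chi(\Gr_e(X))\,x^{\ind_TX+B_Te}.
\end{equation}

The next proof adapts that of \cite[Lemma 5.2]{DWZ}.

\begin{lemma}\label{invariance}
We have $\varphi_X^T=\varphi_X^{\mu_kT}$ for all $X\in\CC_w$.
\end{lemma}

\begin{proof}
Put $T'=\mu_kT$, $u=[U]$, $u'=[U']$, $h=[X_1:T_k]$ and $h'=[X_0:T_k]$. In this proof $b_{lk}$ denotes the entries of $B_T$. For a vector $v$, let $v^\circ$ be its part away from $k$. Thus $\ind_TX=g^\circ+(h'-h)[T_k]$. We claim that
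\begin{equation}\label{index}
\ind_{T'}X=g^\circ+h'(u'-[T_k^*])-h(u-[T_k^*]).
\end{equation}
The Cartan matrix of $\End(T')$ is invertible. So it suffices to check that $\hom(Y,-)$ sends the right side to $\hom(Y,X)$ for $Y\in\add T'$. For $Y\in\add T^\circ$, this holds because $\Hom(Y,-)$ is exact on $\xi$, $\xi'$ and the resolution of $X$. For $Y=T_k^*$, the right side is sent to $\hom(T_k^*,\ind_TX)+hd_k$. This equals $\hom(T_k^*,X)$, because the radical map $X_1\to X_0$ induces zero on $\Ext^1(T_k^*,-)$. The claim follows.

Put $E=\Ext^1(-,X)$. The exchange sequences give exact sequences
\[E(T_k^*)\xrightarrow{\beta'}E(U)\xrightarrow{\alpha}E(T_k),\qquad E(T_k)\xrightarrow{\beta}E(U')\xrightarrow{\alpha'}E(T_k^*).\]
The kernel of $\beta'$ is the top of $\Hom(T,X)$ at $k$, so it has length $h'$. The kernel of $\beta$ is dual to the top of $\Ext^1(X,T)$ at $k$. It has length $h$, since $\Hom(X_1,T)\to\Ext^1(X,T)$ is a projective cover.

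Extend scalars to $\kb$, and let $M$ be a submodule of $E(T^\circ)$. Its extensions to a submodule of $E(T)$ correspond to the submodules of $\beta^{-1}M(U')/\alpha M(U)$. This is a module over $D\otimes_\kk\kb$, where $D$ is the residue field of $\End(T_k)$. Likewise, its extensions to $E(T')$ correspond to the submodules of $\beta'^{-1}M(U)/\alpha'M(U')$.

Stratify the variety of all $M$ by the dimension vectors of $M$, $\alpha M(U)$ and $\alpha'M(U')$. By (i), only Galois stable strata $\Sigma$ contribute to \eqref{char}. On such a stratum the three vectors are constant on orbits, with values $e$, $m$ and $m'$; we put $e_k=0$. At each element of the orbit $k$, the spaces $M(U)$ and $M(U')$ have dimensions
\[s=\sum_l[b_{kl}]_+e_l,\qquad s'=\sum_l[-b_{kl}]_+e_l .\]
By exactness, $M(U')\cap\im\beta$ has dimension $s'-m'$ there, and $M(U)\cap\im\beta'$ has dimension $s-m$. So the two quotients above have ranks
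\[n=h+s'-m-m',\qquad n'=h'+s-m-m'.\]
By (iii), the contribution of $\Sigma$ to $\varphi^T_X$ is
\[\chi(\Sigma)\,x^{\ind_TX+B_Te+m(u'-u)}(1+x^{u'-u})^n .\]
We have $x_kx_k^*=x^u+x^{u'}$ and $(B_Te)_k=s-s'$. Hence the contribution equals $\chi(\Sigma)\,x_k^{n'}(x_k^*)^n\,x^v$, where
\[v=(g^\circ-hu)+\big((B_Te)^\circ-s'u\big)+mu'+m'u .\]
Symmetrically, the contribution to $\varphi_X^{T'}$ is $\chi(\Sigma)\,x_k^{n'}(x_k^*)^n\,x^{v'}$, where
\[v'=\big((\ind_{T'}X)^\circ-h'u'\big)+\big((B_{T'}e)^\circ-su'\big)+m'u+mu'.\]
The first brackets agree by \eqref{index}, and the second ones by the matrix mutation rule.
\end{proof}

We can now write $\varphi_X$ for $\varphi_X^T$. The next lemma bounds its exponents.

\begin{lemma}\label{bound}
Suppose that $\Gr_e(X)$ has a $\kb$-point, and put $v=\ind_TX+B_Te$. For every $N\in\CC_w$,
\[\hom(N,v)\le\hom(N,X)\qquad\text{and}\qquad\hom(v,N)\le\hom(X,N).\]
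Moreover $v_l\ge0$ for frozen $l$.
\end{lemma}

\begin{proof}
Let $M$ be such a point, and let $M^\perp\subset\Ext^1(\bar X,\bar T)$ be its annihilator. For $Y\in\add T$, \eqref{dual} gives
\[\hom(Y,v)=\hom(Y,X)-\dim M(Y),\qquad\hom(v,Y)=\hom(X,Y)-\dim M^\perp(Y).\]
Choose an exact sequence $0\to N\to N^0\to N^1\to0$ with $N^i\in\add T$. Then
\begin{align*}
\hom(N,v)&=\hom(N^0,X)-\hom(N^1,X)+\dim M(N^1)-\dim M(N^0),\\
\hom(N,X)&=\hom(N^0,X)-\hom(N^1,X)+\dim\Ker\big(\Ext^1(N^1,X)\to\Ext^1(N^0,X)\big).
\end{align*}
The last map sends $M(N^1)$ into $M(N^0)$, which gives the first inequality. The second is dual, using $M^\perp$ and an $\add T$-resolution of $N$.

If $l$ is frozen, then $T_l$ is a projective $\Pi_w$-module and $\rad T_l\in\CC_w$. We obtain
\[d_lv_l=\hom(v,T_l)-\hom(v,\rad T_l)\ge\hom(X,T_l)-\hom(X,\rad T_l)\ge0.\qedhere\]
\end{proof}

\begin{theorem}\label{base}
The function $\varphi$ is a cluster character $\CC_w\to\Cf[Z^\circ]$, by which $\CC_w$ categorifies $\AA$.
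\end{theorem}

\begin{proof}
By Lemmas \ref{invariance} and \ref{bound}, $\varphi_X$ lies in the upper cluster algebra, which is $\Cf[Z^\circ]$.

Write $\Gr(X)$ for the variety of all submodules of $\Ext^1(\bar T,\bar X)$. Taking preimages and images of submodules defines maps
\[\Gr(X\oplus Y)\to\Gr(X)\times\Gr(Y),\qquad\Gr(U)\sqcup\Gr(U')\to\Gr(X)\times\Gr(Y),\]
the second one in the situation of \eqref{mult}. They are morphisms on the strata given by dimension vectors. Over $\kb$, all their fibres are affine spaces, and the monomial attached to a submodule is the product of the two monomials attached to its image; see \cite[\S\S4--5]{Pa} and \cite[Theorem 3.3]{FK}. These maps are Galois equivariant. By (i) and (ii), $\varphi$ is a cluster character.

For every reachable $T$ we have $\varphi_{T_l}=\varphi^T_{T_l}=x_l$. With Proposition \ref{mutation}, this gives everything except injectivity. Suppose that $\varphi_X=\varphi_{T_l}$. The zero submodule and the whole module each contribute a monomial with coefficient $1$ to \eqref{char}. Since $B_T$ is injective, they must coincide. So $\Ext^1(T,X)=0$, hence $X\in\add T$ and $X\cong T_l$.
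\end{proof}

\subsection{Balanced objects}

Part (a) below extends the argument of \cite[Lemma 6.14]{DI}. Part (b) uses generic presentations, as in \cite{Pl,Fe}.

\begin{proposition}\label{balanced}
\begin{enumerate}[\rm (a)]
\item Every rigid test object is balanced.
\item Let $N^0,N^1\in\add T$. There is a triangle $N\xrightarrow{i}N^0\xrightarrow{u}N^1\xrightarrow{\partial}N[1]$ in the stable category such that $N$ is balanced.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the stable category. Serre duality provides traces $\operatorname{tr}:\Hom(X,X[2])\to\kk$ such that the pairings $(f,g)\mapsto\operatorname{tr}(gf)$ are perfect and $\operatorname{tr}(gf)=\operatorname{tr}(f[2]g)$.

Suppose that $N$ is not balanced. Then there is a reachable exchange pair $X,Y$, with classes $\xi:Y\to X[1]$ and $\xi':X\to Y[1]$, and there are $f:N\to Y$ and $g:N\to X$ with $\xi f\ne0$ and $\xi'g\ne0$. By duality, some $\eta:X\to N[1]$ satisfies $f[1]\eta\ne0$. The $\End(Y)$-module $\Ext^1(X,Y)$ is simple by Proposition \ref{mutation} (b). After composing $f$ with an endomorphism of $Y$, we may thus assume that $f[1]\eta=\xi'$. Then
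\begin{equation}\label{witness}
f[1]\,\eta\,g\ne0 .
\end{equation}
In particular $\eta g\in\Ext^1(N,N)$ is non-zero, which proves (a).

For (b), note that $\kk$ is uncountable and there are countably many reachable objects. So we can choose $u$ such that $\Hom(V[-1],u)$ has the largest possible rank for each reachable indecomposable $V$. For any $u':N^0\to N^1$, the map $\Hom(V[-1],u')$ then sends the kernel of $\Hom(V[-1],u)$ into its image. Put $\LL=\{\partial u'i\mid u':N^0\to N^1\}$. It follows that
\begin{equation}\label{generic}
\epsilon h=0\qquad\text{for all }\epsilon\in\LL\text{ and }h:V[-1]\to N .
\end{equation}

Assume \eqref{witness}, and put $\epsilon_0=\eta g$. By \eqref{generic} with $h=\eta[-1]$, we have $(\partial u'i)[1]\,\epsilon_0=0$ for all $u'$. Taking traces gives $i[1]\,\epsilon_0\,\partial[-1]=0$. So $i[1]\epsilon_0$ factors through a morphism $N^0\to N^0[1]$, and hence vanishes. Therefore $\epsilon_0=\partial c$ for some $c:N\to N^1$. Since $N^1$ is rigid, $c$ factors through $i$. Thus $\epsilon_0\in\LL$.

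For every $\zeta:Y[1]\to N[2]$, \eqref{generic} now gives $\operatorname{tr}(\zeta f[1]\epsilon_0)=\operatorname{tr}(\epsilon_0[2]\zeta f[1])=0$. So $f[1]\epsilon_0=0$, contradicting \eqref{witness}.
\end{proof}

\section{Cluster algebra structures on Cox rings}\label{s:cox}

\subsection{Proof of Theorem \ref{main}}

Part (b) follows from Propositions \ref{glue} and \ref{mutation}. For (a), let $\EE$ be an extension. It is Frobenius and stably $2$-Calabi--Yau by Lemma \ref{formal}. Define
\begin{equation}\label{psi}
\psi_X=\varphi_{FX}\prod_{p\in S}z_p^{\lambda_p(X)} .
\end{equation}
By (E1), (E2) and Theorem \ref{base}, $\psi$ is a cluster character, and it satisfies \eqref{mult} for the exchange sequences of all reachable cluster tilting objects. We have $\psi_{P_p}=z_p$. The values of $\psi$ on the initial summands are algebraically independent. Setting all $z_p=1$ shows that $\psi$ is injective on reachable indecomposable rigid objects.

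It remains to check that the multiplicities of $P_p$ in exchange sequences form a row which obeys the mutation rule. Put $\nu=\nu_{N_p}$, and take $T$, $k$, $\xi$, $\xi'$ as in Proposition \ref{mutation}. Write $B_T=(b_{lk})$. By Lemma \ref{formal}, $P_p$ occurs in the lifts of $\xi$ and $\xi'$ with multiplicities
\[\delta=\nu(T_k)+\nu(T_k^*)-\nu(U),\qquad\delta'=\nu(T_k)+\nu(T_k^*)-\nu(U').\]
Put $\rho_l=-\sum_i\nu(T_i)b_{il}$, so that $\rho_k=\delta'-\delta$. Since $N_p$ is balanced, $\min(\delta,\delta')=0$. Hence $\delta'=[\rho_k]_+$ and $\delta=[-\rho_k]_+$. The row $\rho'$ attached to $\mu_kT$ has $\rho'_k=-\rho_k$, and for $l\ne k$ we compute
\begin{align*}
\rho'_l&=\rho_l+\big(\nu(T_k)+\nu(T_k^*)\big)b_{kl}-\nu(U')[b_{kl}]_++\nu(U)[-b_{kl}]_+\\
&=\rho_l+[\rho_k]_+[b_{kl}]_+-[-\rho_k]_+[-b_{kl}]_+ .
\end{align*}
This is the mutation rule. \qed

\subsection{Proof of Theorem \ref{appl}}

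From now on $\bigoplus_lT_l$ and $(x_l)$ are again the initial object and the initial cluster. Let $y_i(t)=\exp(tf_i)$ be the negative simple root subgroups. The map
\[(t_1,\dots,t_r)\mapsto[y_{i_1}(t_1),\dots,y_{i_r}(t_r)]\]
is an open embedding $\Cf^r\to Z$, and $Z_p$ has equation $t_p=0$ in this chart.

\begin{lemma}\label{pole}
We have $x_l=\prod_pt_p^{-\nu_{pl}}$. For $X\in\CC_w$ we have $-\ord_{Z_p}\varphi_X\le\nu_{L_p}(X)$, with equality if $X$ is reachable.
\end{lemma}

\begin{proof}
In the chart, the numerator of $x_l$ is $1$. The denominator is a polynomial without zeros on $(\Cf^*)^r$, so it has a single term. Since
\[v_{w_l\varpi}=f_{i_1}^{(\nu_{1l})}\cdots f_{i_l}^{(\nu_{ll})}v_\varpi,\]
this term is $\prod_pt_p^{\nu_{pl}}$. By Lemma \ref{layer}, a monomial $x^v$ therefore satisfies $-\ord_{Z_p}x^v=\hom(L_p,v)/d_p$. The inequality follows from Lemma \ref{bound}.

Cluster variables are subtraction-free expressions in the $t_p$. So the function $n(X)=-\ord_{Z_p}\varphi_X$ satisfies
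\[n(Y)+n(Y^*)=\max(n(U),n(U'))\]
for each reachable exchange pair $Y,Y^*$ with middle terms $U,U'$. The function $\nu_{L_p}$ satisfies the same recursion, because $L_p$ is rigid and hence balanced. The two functions agree on the initial summands, so they agree on all reachable objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
(b) The test objects $(L_p)_{p\in S}$ are balanced. By Theorem \ref{main} and Lemma \ref{layer}, every extension of $\CC_w$ along them categorifies $\tilde\AA_S$, and one such extension is $\GP A$. Since $\lambda_p(X)\ge\nu_{L_p}(FX)$, Lemma \ref{pole} shows that the character \eqref{psi} takes values in $\RR_S$. In particular $\tilde\AA_S\subset\RR_S$. After inverting the $z_p$, both rings become $\Cf[Z^\circ][z_p^{\pm1}]$ by Theorem \ref{cell}.

(a) Here $w$ is the longest minimal coset representative. Put $J=\{j\in I\mid s_jw<w\}$. The Schubert divisors are indexed by the elements $s_jw$ with $j\in J$. Omitting the $p$-th letter of $w$ gives $s_{\beta_p}w$, so $S$ consists of the $p$ with $\beta_p=\alpha_j$ for some $j\in J$. By (P3), the corresponding $L_p$ are the simple modules $S_j$. Thus $\nu_{L_p}(X)=[\soc X:S_j]$.

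The algebra $\Pi=\Pi_{w_0}$ is basic and selfinjective, since its base change is. Let $Q_J$ be the injective hull of $\bigoplus_{j\in J}S_j$. We have $\CC_w=\Sub Q_J$, because this holds over $\kb$ \cite[\S17]{GLS11}.

We now apply the construction of \cite[Proposition 6.9 and Theorem 6.10]{DI} to $\Pi$. It starts from the order
\[\Pi\otimes_\kk\begin{pmatrix}R&R\\tR&R\end{pmatrix},\qquad R=\kk[\![t]\!],\]
and performs the change of orders of \cite[Theorem 2.3]{DI}. It uses only that $\Pi$ is basic, finite dimensional and selfinjective, and the results on orders in \cite[\S\S2 and 5]{DI} hold over any complete discrete valuation ring. We obtain an $R$-order $A$, an idempotent $e=\sum_{j\in J}e_j$ and a functor $F:\CM_eA\to\Sub Q_J$. By \cite[Lemma 6.8]{DI}, they satisfy (E1) for the objects $Ae_j$.

Write $Ae\otimes_{eAe}eX=\bigoplus_j(Ae_j)^{n_j(X)}$. The functions $n_j$ are additive on short exact sequences of $\CM_eA$. If $X$ has no summand in $\add Ae$, then $n_j(X)=[\soc FX:S_j]$ by \cite[Proposition 5.9 (a)]{DI}. Hence $n_j=\lambda_j$, and (E2) holds. So $\CM_eA$ is an extension of $\CC_w$ along $(L_p)_{p\in S}$, and the proof of (b) applies to it.

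(c) Consider a row $(d_kg_k)_k$ with $g_k\in\Z$. Put $N^0=\bigoplus_kT_k^{[g_k]_+}$ and $N^1=\bigoplus_kT_k^{[-g_k]_+}$. Take $N$ as in Proposition \ref{balanced} (b), with $D=\kk$. There is an exact sequence $0\to N\to N^0\oplus Q\to N^1\to0$ with $Q$ projective, after changing $N$ by a projective summand. The functor $\Hom(-,T)$ is exact on it. By \eqref{dual},
\[-\sum_l\nu_N(T_l)b_{lk}=-\hom(N^0\oplus Q,B\mathbf e_k)+\hom(N^1,B\mathbf e_k)=d_kg_k .\]
Choose such a test object for each row and apply Theorem \ref{main}.
\end{proof}

\begin{remark}\label{compare}
By the equality in Lemma \ref{pole}, each cluster variable of $\tilde\AA_S$ is the homogenization of smallest degree of a cluster variable of $\AA$. This is the rule which defines $\tilde\AA$ in \cite[\S10]{GLS08}. For simply laced flag varieties, the seeds of \cite{GLS08} are compared with \eqref{matrix} in \cite[\S17]{GLS11}, and the two homogenizations in \cite[\S4]{Fr}. In that case Theorem \ref{A} is the theorem of Demonet--Iyama.
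\end{remark}

\end{document}
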